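# Critical exponents and density fluctuations in a 2D harmonically trapped Bose gas with short-range repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the density-density correlation function of a two-dimensional Bose gas with a weak finite-range repulsion of strength $g$, in the thermodynamic limit of a harmonic trap. The result is proved from the many-body Hamiltonian. It holds at all large distances, uniformly for reduced temperatures $g\ln^2(1/g)\ll t\ll1$. In this range the correlation length, the compressibility and the isotherms keep the exponents and logarithmic corrections of the ideal gas. The correlation function itself changes: it is the square of the one-body density matrix times an explicit universal crossover function. For every $g>0$ in this range, the ideal tail $e^{-r/\xi}/r$ is replaced by $e^{-r/\xi}/r^2$, and $\xi$ is exactly half the coherence length.

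## I. Introduction

A continuous phase transition announces itself through density fluctuations of ever longer range. Bose-Einstein condensation (BEC) is unusual in that quantum statistics alone can produce them. In two dimensions this requires a trap, and the harmonic one is a marginal case in which power laws acquire logarithms.

Morales-Amador, Romero-Rochín and Paredes [1] obtained the critical exponents of the ideal gas in this trap. From a numerical evaluation of the density-density correlation function $C(r)$ they inferred the correlation length $\xi=\frac12(\hbar^2/2m|\mu|)^{1/2}$. Camacho-Guardian et al. [2] later classified ideal BEC in general traps, gave $C(r)$ as a squared Bessel function within the local density approximation, and named weak interactions as a direction for further work. Critical scaling has also been observed in a nearly ideal photon gas [3]. These theories rest on Wick's theorem, $C=\gamma^2$, where $\gamma$ is the one-body density matrix. Atoms do interact, however, and in two dimensions this eventually leads to a Berezinskii-Kosterlitz-Thouless (BKT) transition [4]. One must therefore ask how much of the ideal critical behavior survives a fixed repulsion.

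For the interacting Bose gas, cluster expansions give upper bounds on correlations at small fugacity [5,6], and $\gamma$ is known to decay exponentially for $\mu<0$ [7]. Such bounds fix neither the decay rate nor the prefactor of $C$. Sharp results exist for classical models. The energy correlation of the high-temperature planar Ising model has a prefactor $r^{-2}$, see Ott and Velenik [8] and the earlier work reviewed there. The two-particle spectrum of weakly coupled $P(\phi)_2$ fields was analyzed by Spencer [9], Spencer and Zirilli [10], and Dimock and Eckmann [11]. To our knowledge, no such result has been proved for the continuum Bose gas in two dimensions.

In this article we find $C(r)$ for the repulsive gas with a small relative error, uniformly in the distance and in the approach to condensation. The interaction is not scaled with the size of the system. We borrow from Ref. [9] the idea of decoupling the plane along parallel lines, and from Refs. [10,11] the rank-one treatment of the two-particle threshold. Their implementation for Brownian loops, with bounds that lose only one logarithm as $\mu\to0$, is what allows us to enter the critical region.

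Section II introduces the model and its equation of state, and Section III treats the compressibility. Section IV contains the main result, and Section V some closing remarks. The proof occupies three appendices.

## II. Equation of state of a repulsive Bose gas in a harmonic trap in 2D

We set $\hbar$, the atomic mass and $k_BT$ equal to one. The Hamiltonian is

$$H=\sum_i\Big(-\tfrac12\Delta_i+\tfrac12\omega^2|\mathbf x_i|^2\Big)+g\sum_{i<j}w(\mathbf x_i-\mathbf x_j).\tag{1}$$

Here $g\ge0$. The function $w$ is radial, vanishes for $|\mathbf x|>1$, and obeys $0\le w\le W$ and $\int w=1$. We use the grand canonical ensemble with $\mu<0$ and define

$$\kappa=\sqrt{2|\mu|},\qquad \Lambda=\ln\frac1{|\mu|},\qquad \delta=\frac{g\Lambda}{|\mu|}.\tag{2}$$

Throughout, $|\mu|$ and $\delta$ are smaller than suitable constants. These, the generic constants $K,c>0$, and those implied in $O(\cdot)$ depend on $W$ only.

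We recall Ginibre's representation [5]. Let $\mathbb W^s_{xy}$ be the Brownian bridge measure of duration $s$, with mass $p_s=e^{-|x-y|^2/2s}/2\pi s$, and let $G_{xy}=\sum_{k\ge1}e^{\mu k}\mathbb W^k_{xy}$. In the trap each path $\alpha$ carries the further factor $\exp(-\frac12\omega^2\int|\alpha|^2)$.

A path of duration $k$ winds around the time circle and forms $k$ strands. The energy $U$ of a family of paths is the time integral of $gw$, summed over all pairs of distinct strands. Let $\mathcal L$ be the Poisson process of loops with intensity $\nu(d\chi)=\int dx\,G_{xx}(d\chi)/s(\chi)$, where $s(\chi)$ is the duration. Put

$$\Phi(\alpha,\dots)=\frac{\mathbb E\,e^{-U(\alpha,\dots,\mathcal L)}}{\mathbb E\,e^{-U(\mathcal L)}},\qquad \Phi(\alpha;\alpha')=\Phi(\alpha,\alpha')-\Phi(\alpha)\Phi(\alpha').$$

Then $\gamma(x,y)=\int G_{xy}(d\alpha)\Phi(\alpha)$. For $x\neq y$, the function $C=\langle\hat\rho(x)\hat\rho(y)\rangle-\langle\hat\rho(x)\rangle\langle\hat\rho(y)\rangle$ is

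$$C(x,y)=\int G_{xy}(d\alpha)G_{yx}(d\alpha')\,\Phi(\alpha,\alpha')+\int G_{xx}(d\alpha)G_{yy}(d\alpha')\,\Phi(\alpha;\alpha').\tag{3}$$

Appendix A gives convergent series for these functions, dominated by series without the trap. Near the point $\mathbf X/\omega$ the trap factor of a path tends to $e^{-s|\mathbf X|^2/2}$ as $\omega\to0$. By dominated convergence, the correlations there tend to those of the uniform gas at chemical potential $\mu-|\mathbf X|^2/2$.

Let $\rho(\mu)$ be the density of the uniform gas and $\rho_0=-\ln(1-e^\mu)/2\pi$ its ideal value. Since $w\ge0$, we have $\Phi\le1$ and so $\rho\le\rho_0$. The inequality $e^{-x}\ge1-x$ gives $\Phi(\alpha)\ge1-U(\alpha)-gk\rho_0$ for a loop of duration $k$. Two of its strands at lag $j$ have a Gaussian separation of variance $j(k-j)/k$, so the mean of $U(\alpha)$ is at most $Kgk\ln(k+1)$. Hence

$$0\le\rho_0-\rho\le Kg\sum_{k\ge1}e^{\mu k}\,[\ln(k+1)+\rho_0].\tag{4}$$

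As in Ref. [1], the global volume is $\mathcal V=\omega^{-2}$. The limiting global density $n=N/\mathcal V$ and pressure $\mathcal P$ follow by integrating over the trap and using (4):

$$n=2\pi\int_{-\infty}^\mu\rho\,d\mu'=g_2(\mu)+O(g\Lambda^2),\qquad \mathcal P=\int_{-\infty}^\mu n\,d\mu'=g_3(\mu)+O(g),\tag{5}$$

where $g_j(\mu)=\sum_ke^{\mu k}/k^j$. Let $n_c=\zeta(2)$ and $\mathcal P_c=\zeta(3)$ be the ideal critical values. Up to relative errors $O(\delta+|\mu|\Lambda)$,

$$n_c-n=|\mu|(\Lambda+1),\qquad \mathcal P_c-\mathcal P=\zeta(2)|\mu|.\tag{6}$$

Thus the isotherms keep the exponent $\delta_c=1$ with its logarithmic correction.

Now let $T_c$ be the ideal critical temperature at the given global density, and $t=(T-T_c)/T_c$. Restoring units gives $n=\zeta(2)(1+t)^{-2}$. As $t,\delta\to0$, Eq. (6) becomes

$$|\mu|\sim\frac{\pi^2t}{3\ln(1/t)},\qquad \delta\sim\frac{3g\ln^2(1/t)}{\pi^2t}.\tag{7}$$

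Our assumptions therefore describe the range $g\ln^2(1/g)\ll t\ll1$. Its lower end has the size of the mean-field shift of the transition predicted in Ref. [12].

## III. Compressibility

By (5), the global isothermal compressibility $\kappa_T=n^{-2}\partial n/\partial\mu$ is fixed by the density at the center of the trap. The right side of (4) is $O(\delta)$, so

$$\kappa_T=\frac{2\pi\rho(\mu)}{n^2}=\frac{\Lambda+O(\delta+|\mu|)}{n^2}\sim\frac{\ln(1/t)}{\zeta(2)^2}.\tag{8}$$

The purely logarithmic growth, $\gamma_c=0$, persists with its ideal amplitude. We next examine the fluctuations that accompany it.

## IV. Density-density correlations and critical fluctuations

Let $\gamma(r)$ and $C(r)$ be the limits $\omega\to0$ for two fixed points at distance $r$. Define

$$\mathcal F(x)=\frac2{\sqrt\pi}\int_0^\infty\frac{y^2e^{-y^2}}{x^2+y^2}\,dy=1-\sqrt\pi\,x\,e^{x^2}\operatorname{erfc}x.\tag{9}$$

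This function decreases from $\mathcal F(0)=1$ and behaves as $1/2x^2$ for large $x$.

**Theorem.** *There are $\mu_1,\delta_1,R>0$, depending only on $W$, with the following property. If $-\mu_1\le\mu<0$ and $\delta\le\delta_1$, there is a number $\kappa_*=\kappa[1+O(\delta)]$ such that, for all $r\ge R/\kappa$,*

$$\gamma(r)=\frac{e^{-\kappa_*r}}{\sqrt{2\pi\kappa r}}\Big[1+O\big(\delta+(\kappa r)^{-1/2}\big)\Big],\tag{10}$$

$$C(r)=\gamma(r)^2\,\mathcal F\big(\sqrt{r/r_*}\big)\Big[1+O\big(\delta+|\mu|+(\kappa r)^{-1/2}\big)\Big],\qquad r_*=\frac{\kappa^3}{g^2}.\tag{11}$$

*The relative errors are smaller than $1/2$.*

The errors do not grow with $r$, so the theorem determines the true asymptotic decay. It has four consequences.

First, $\xi=\lim_{r\to\infty}r/|\ln C(r)|$ exists and equals $1/2\kappa_*$, exactly half the coherence length. With (7) and ordinary units,

$$\xi=\frac12\sqrt{\frac{\hbar^2}{2m|\mu|}}\,[1+O(\delta)]\sim\frac{\hbar}{\sqrt{mk_BT}}\sqrt{\frac{3\ln(1/t)}{8\pi^2t}}.\tag{12}$$

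This proves the formula fitted in Ref. [1] and extends it, with $\nu_c=1/2$ and its logarithm, to the interacting gas.

Second, the ideal correlation function is unstable. Up to the errors in (10) and (11),

$$C(r)\simeq\frac{e^{-r/\xi}}{2\pi\kappa r}\quad(\xi\ll r\ll r_*),\qquad C(r)\simeq\frac{\kappa^2}{4\pi g^2}\,\frac{e^{-r/\xi}}{r^2}\quad(r\gg r_*).\tag{13}$$

However small $g>0$ is, $C/\gamma^2\to0$ at large distance. The amplitude $g^{-2}$ shows that no finite order of perturbation theory gives this tail.

Third, the crossover is universal. To leading order it depends on the potential only through its integral $g$.

Fourth, the theorem applies near $\mathbf X/\omega$ with $\mu$ replaced by $\mu-|\mathbf X|^2/2$, as long as this remains above $-\mu_1$. The expectation of Ref. [1] that $\xi$ does not depend on position thus holds at distances $o(1/\omega)$ from the center. Farther out one recovers the local length of Ref. [2].

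The mechanism is simple. A density fluctuation is carried by two strands, whose transverse separation diffuses in one dimension. They meet for a length of order $\sqrt r$, so even a weak repulsion eventually matters. Indeed, $\mathcal F$ is the factor by which a point absorber reduces the return probability of a one-dimensional diffusion. It is also what the random phase approximation with exchange would suggest. The appendices show that all other processes only renormalize $\kappa$ and contribute to the stated errors.

## V. Conclusions

The exponents $\nu_c=1/2$, $\gamma_c=0$ and $\delta_c=1$ of the trapped ideal gas, together with their logarithms, describe a gas with a fixed short-range repulsion throughout $g\ln^2(1/g)\ll t\ll1$. Wick's relation between density and field correlations does not survive at large distance, and is replaced by (11).

At fixed $g$ our range ends before the BKT region, so the exponents refer to the joint limit $t,\delta\to0$. We have not treated hard cores or heat capacities. Also, $r_*/\xi\simeq8\mu^2/g^2$ is large, so an experiment would first see the initial suppression $\mathcal F\simeq1-\sqrt{\pi r/r_*}$.

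## Appendix A: Cluster expansion

From now on we measure lengths in units of $1/\kappa$ and durations in units of $1/\kappa^2$. This leaves the values of $\gamma$ and $C$ unchanged. Time lives on a circle $\mathbb T$ of length $b=\kappa^2$, and times of endpoints are integrated with the normalized measure. Between space-time points,

$$G_{xy}=b\sum_se^{-s/2}\,\mathbb W^s_{xy},\qquad s>0,\quad s\equiv\tau_y-\tau_x\pmod b.$$

The mutual energy of two paths is $\lambda u(\alpha,\alpha')$, where

$$\lambda=g/\kappa^2,\qquad u=\int_0^bd\tau\sum w\big((\mathbf x-\mathbf x')/\kappa\big),$$

and the sum runs over one strand of each path. Note that $\lambda\Lambda=\delta/2$. For translation invariant $f$,

$$\int\nu(d\chi)\,u(\alpha,\chi)f(\chi)=s(\alpha)\int G_{00}(d\chi)f(\chi).\tag{A1}$$

Fix a large $L$ and put $\ell=L+1$. *Column* $a\in\mathbb Z$ is the strip $|x_1-a\ell|\le\ell/2$, and its *core* is $|x_1-a\ell|\le L/2$. We multiply the interaction of each pair whose midpoint lies in column $a$ by $h_a\in[0,1]$. If $h_a=0$, no point of the core interacts, and neither do two points on opposite sides of it. A *crossing* is a passage from one edge of a core to the other. We write $n_a$ for the total number of crossings of core $a$ by the paths in a given term.

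### 1. Estimates for one path

Let $\mathfrak n(\alpha)$ be the largest number of non-overlapping time intervals on each of which $x_1$ changes by at least $L$. The path makes at most $\mathfrak n+1$ crossings in all, even when it is closed.

Divide the path into $\lceil s\rceil$ blocks of equal duration. Let $N_\tau$ count the times $\tau+ib$, $i\ge0$, in the same block as $\tau$, at which the path is within $2\kappa$ of $\alpha(\tau)$. Let $Y_j$ be the average of $N_\tau/\Lambda$ over block $j$. Define the translation invariant quantities

$$\sigma=1+s+\mathfrak n+\operatorname{diam}\alpha+\sum_jY_j,\qquad \Psi=e^{0.6L(\mathfrak n+1)+5\varepsilon\sigma}.$$

Finally, let $T_\ast$ be $1/\kappa$ times the time the path spends within $\kappa$ of any given vertical line.

**Lemma 1.** *For large $L$ and small $\varepsilon>0$, uniformly in $b$ and in the line,*

$$\int\mathbb W^s_{xy}(d\alpha)\,\Psi\,(1+T_\ast)\le Ks^{-1}e^{0.45s-c|\mathbf x-\mathbf y|^2/s}.$$

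*Proof.* A Brownian motion attains range $L$ when it first lies $L$ above its running minimum or $L$ below its running maximum. By Lévy's theorem, this time $\tau_L$ obeys $\mathbb Ee^{-\beta^2\tau_L/2}\le2/\cosh\beta L$. A free path of duration $s/2$ therefore has

$$\mathbb P(\mathfrak n\ge j)\le e^{\beta^2s/4}(4e^{-\beta L})^j.$$

To pass to bridges, let $f$ be invariant under reversal and bounded by $K$ times the product of its values on the two halves of the path. The Cauchy-Schwarz inequality in the midpoint, with $p_{s/2}\le1/\pi s$, gives $\int\mathbb W^s_{xy}f\le Ks^{-1}\mathbb Ef^2$, where $\mathbb E$ refers to a free path of duration $s/2$. Taking $f=e^{0.63L\mathfrak n}$ and $\beta=1.3$ gives the bound $Ks^{-1}e^{0.43s}$. The same argument controls small exponential moments of the diameter.

Given its past, a bridge with remaining time $s'$ has variance at least $\frac12\min(\tau,s'-\tau)$ per coordinate after a lag $\tau$. From any state, the expected number of further visits counted in $N_\tau$ is thus at most $K\sum_{i\le1/b}1/i\le K\Lambda$. Ordering the visits and using the Markov property (Khas'minskii's argument) bounds the $k$th moment by $k!(K\Lambda)^k$. By Jensen's inequality, $\mathbb Ee^{cY_j}\le2$ given the earlier blocks. In the same way $\mathbb ET_\ast^k\le k!(K\sqrt s)^k$.

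For small $\varepsilon$ we obtain $\int\mathbb W^s_{xy}e^{210\varepsilon\sigma}\le Ks^{-1}e^s$. Now apply Hölder's inequality with exponents $21/20$, $42$, $42$ to $e^{0.6L\mathfrak n}$, $e^{5\varepsilon\sigma}$ and $1+T_\ast$. The last factor supplies the Gaussian. ∎

Tile the plane by squares of side $\kappa$. For a family of paths, let $\|\cdot\|^2$ be the integral over $[0,b]$ of the sum of the squared numbers of strands in the squares. Let $\|\cdot\|_a$ retain only the squares within $3\kappa$ of column $a$. Both quantities are subadditive over paths and blocks. The part of the total energy coming from column $a$ is at most $K\lambda\|\cdot\|_a^2$, and

$$u(\alpha,\alpha')\le K\|\alpha\|\|\alpha'\|,\qquad \|\alpha\|\le K\sqrt{\Lambda s}\,\sigma,\qquad \sum_a\|\alpha\|_a\le K\sqrt\Lambda\,\sigma.\tag{A2}$$

The first inequality is Cauchy-Schwarz over neighboring squares. For the others, block $j$ has squared norm at most $2\Lambda\min(s,1)Y_j$. If it comes near $m_j$ columns, it contributes at most $K\sqrt{\Lambda m_jY_j}\le K\sqrt\Lambda(m_j+Y_j)$ to the last sum, and $\sum_jm_j\le K(1+s+\mathfrak n)$.

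### 2. Summation of the series

We need (3) with separated endpoints:

$$\mathcal C(x,x';y,y')=\int G_{xy}G_{y'x'}\,\Phi(\alpha,\alpha')+\int G_{xx'}G_{y'y}\,\Phi(\alpha;\alpha').\tag{A3}$$

We also set $\mathcal C^0=\gamma(x,y)\gamma(y',x')$. We call $x,x'$ the left ends and $y,y'$ the right ends. The difference $\mathcal C-\mathcal C^0$ contains only the truncated function $\Phi(\alpha;\alpha')$.

The Mayer expansion [6] writes $\Phi(\alpha)$ as a sum over connected graphs on the root $\alpha$ and $k$ loops, integrated with $\nu^{\otimes k}/k!$. The same holds for $\Phi(\alpha,\alpha')$, with the pair as a single root, and for $\Phi(\alpha;\alpha')$, with two roots. For repulsive interactions it converges if $\int\nu(d\chi)\lambda u(\alpha,\chi)e^{\varepsilon s(\chi)}\le\varepsilon s(\alpha)$, which follows from (A5) below.

The Brydges-Kennedy formula [13] turns the sum over graphs into a sum over trees. Each edge carries minus the mutual energy of its two paths. Each tree also carries an average of $e^{-V}$, where $V$ is the total energy with its pair terms multiplied by numbers in $[0,1]$.

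In the next lemma, the ends on each side are either *fixed* at a common point or *integrated* over a vertical line times $\mathbb T$. If both sides are fixed, they are at least one unit apart. If both are integrated, we consider only $\gamma$ and $\mathcal C-\mathcal C^0$, and divide out the overall translation. Paths may be confined to a half-plane or a strip. We denote by $D$ the diameter of the set of ends.

**Lemma 2.** *Fix $M\ge1$ and let $\delta$ be small enough. Let $S$ be a finite set of columns and $j\le2$. Apply $\partial_\lambda^j\prod_{a\in S}\partial_{h_a}$ to each term of $\gamma$, $\mathcal C$ or $\mathcal C^0$, take its absolute value, and multiply it by $e^{\varepsilon D}\prod_ae^{0.6Ln_a}$. The total is at most $K\Lambda^jM^{-|S|}$. For $\mathcal C-\mathcal C^0$ with both sides integrated, it is at most $K\Lambda^{j-1}M^{-|S|}$.*

*Proof.* Write $\lambda=\theta\lambda_1$, with $\lambda_1=\delta_0/\Lambda$, $\theta\in[0,1]$ and $\delta_0$ a small constant.

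The product over the edges is a polynomial in $\theta$ and the $h_a$. Cauchy's estimate for $|\theta|\le2$ and $|h_a|\le5M$ gains $1/4M$ per $h$-derivative, provided each edge is replaced by $\bar u=10M\lambda_1u$.

In the exponential, $V=\theta\sum_ah_aV_a$ with $0\le V_a\le K\delta_0\|\cdot\|_a^2/\Lambda$. For any $\varepsilon_1>0$ and small $\delta_0$, this gives $V_a\le(4M)^{-1}\exp(\varepsilon_1\|\cdot\|_a/\sqrt\Lambda)$. By (A2), we can choose $\varepsilon_1$ so that the product of these exponentials is at most $\prod e^{\varepsilon\sigma}$, taken over the paths. The $\theta$-derivatives add a factor polynomial in $|S|$ and $\sum\sigma$. By Leibniz's rule, the differentiated tree is bounded by

$$K\lambda_1^{-j}M^{-|S|}\prod_{\rm edges}\bar u\prod_{\rm paths}e^{2\varepsilon\sigma}.\tag{A4}$$

Since an edge spans at most $\kappa$, we have $D\le\sum\sigma$. After inserting the weights of the lemma, each path therefore carries at most $\Psi e^{-2\varepsilon\sigma}$.

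Lemma 1 gives $\int G_{00}\Psi\le K\Lambda$ and $\int G_{00}\Psi\sqrt s\le K$. With (A1),

$$\int\nu(d\chi)\,\bar u(\alpha,\chi)\Psi(\chi)\le KM\delta_0\,s(\alpha)\le\varepsilon s(\alpha).\tag{A5}$$

By induction on their depth, the trees attached to a path $\alpha$ sum to at most $e^{\varepsilon s(\alpha)}$. A factor $e^{-\varepsilon\sigma}$ remains to absorb powers of $\sigma$. For terms with one root, and products of such terms, Lemma 1 bounds the remaining integral over the root by $K$.

With two roots, there remains a chain $\alpha,\chi_1,\dots,\chi_k,\alpha'$. Let $\chi$ be the path preceding $\alpha'$. There are two cases.

- *At least one side is integrated.* We may then take $\alpha'$ to be freely translated in $x_2$ and in time. Averaging $u(\chi,\alpha')$ over these translations gives at most a constant times the integral of $T_\ast(\alpha')$ over the duration of $\chi$, for the line through the current position of $\chi$. By Lemma 1, the integral over $\alpha'$ is at most $K\lambda_1s(\chi)$.
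- *Both sides are fixed.* By (A2), the integral over $\alpha'$ is at most $K\lambda_1\Lambda\sqrt{s(\chi)}\,\sigma(\chi)$.

In either case $\chi$ has acquired at least a factor $\sqrt s$. Integrating it with (A1) gives $K\lambda_1$ times the duration of the preceding path, and so on along the chain. The root $\alpha$ also acquires such a factor, so its integral is at most $K$ even when it is a loop. The sum over $k$ is geometric. The total is $K\lambda_1$ in the first case and $K\lambda_1\Lambda\le K$ in the second. ∎

## Appendix B: Renewal equations

Put $q=1$ for $\gamma$ and $q=2$ for $\mathcal C$ and $\mathcal C^0$. Suppose core $a$ separates the left from the right ends, and $h_a=0$. A nonzero term then has $n_a\in\{q,q+2,\dots\}$, because a cluster without crossings cannot join the two sides. To *cut* column $a$ means to set $h_a=0$ and keep only the terms with $n_a=q$.

Let $Q$ be the measure of Brownian excursions from one edge of a core to the other, weighted by $e^{-s/2}$. As a convolution kernel on $\mathbb R\times\mathbb T$ it has the symbol

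$$Q(k)=\frac{E}{2\sinh LE},\qquad E=\sqrt{1+p^2+2i\varpi},\qquad k=(p,\varpi)\in\mathbb R\times\tfrac{2\pi}b\mathbb Z.\tag{B1}$$

This is the off-diagonal element of the Dirichlet-to-Neumann map of $\frac12(-\partial_1^2+E^2)$. Decomposing a path at each crossing, from its last visit to one edge to its first visit to the other, factors its measure into kernels $Q$ and Green measures of half-planes.

**Lemma 3.** *Cutting a column turns $\gamma$ into $\gamma_LQ\gamma_R$ and $\mathcal C$ into $\mathcal C_L(Q\otimes Q)\,\mathcal C_R$, and likewise for $\mathcal C^0$. The left factor refers to the gas confined to the left of the right edge of the core, with its right ends integrated over the left edge. The right factor is defined symmetrically.*

*Proof.* We work in a bounded region, which is removed afterwards by Lemma 2. Give each crossing a weight $\vartheta$. Let $\nu_2$ be the restriction of $\nu$ to loops with two crossings. The energy splits into a left and a right part, and the non-crossing loops on the two sides are independent. Expanding the numerator and denominator of $\Phi$ gives, for any family $\mathcal A$ of paths,

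$$\Phi(\mathcal A)=\Phi_L(\mathcal A)\Phi_R(\mathcal A)+\vartheta^2\!\int\!\nu_2(d\chi)\big[\Phi_L(\mathcal A,\chi)\Phi_R(\mathcal A,\chi)-\Phi_L(\mathcal A)\Phi_R(\mathcal A)\Phi_L(\chi)\Phi_R(\chi)\big]+O(\vartheta^4).$$

Here $\Phi_L$ and $\Phi_R$ see only the portions of the paths on their own side. The claims for $\gamma$ and $\mathcal C^0$ follow from the first term.

At order $\vartheta^2$, Eq. (A3) has four contributions:

1. In its first term each root crosses once, with weight $\Phi_L(\alpha,\alpha')\Phi_R(\alpha,\alpha')$.
2. In its second term $\alpha$ crosses twice, with weight $\Phi_L(\alpha)\Phi_R(\alpha;\alpha')$.
3. In its second term $\alpha'$ crosses twice, with weight $\Phi_L(\alpha;\alpha')\Phi_R(\alpha')$.
4. Neither root crosses, and the expansion above gives $\int\nu_2(d\chi)\Phi_L(\alpha;\chi)\Phi_R(\chi;\alpha')$.

A loop in $\nu_2$ has a unique rightward crossing, so its decomposition carries no symmetry factor. These four contributions are exactly the products of the two terms of $\mathcal C_L$ with the two terms of $\mathcal C_R$. ∎

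The proof also holds in half-planes, and with arbitrary weights on the crossings of other cores. The lemma can therefore be applied repeatedly.

Place the left ends at the origin and the right ends at $(r,0)$, at equal times. Let $(r,0)$ lie in column $n$. For each column $1,\dots,n-1$, write the identity as *cut* plus *rest*. The rest consists of the difference between $h_a=1$ and $h_a=0$, plus the terms with $h_a=0$ and $n_a\ge q+2$. By Lemma 2, each column assigned to the rest contributes at most

$$M^{-1}+e^{-0.6L(q+2)}\le e^{-(q+1/5)\ell},\tag{B2}$$

once $L$ and then $M$ are large. In particular, the term with no cut is $O(e^{-(q+1/5)r})$.

Mark every column by a factor $z$. Let $\mathsf u(z)$ and $\mathsf v(z)$ sum the uncut stretches before the first cut and after the last one. Let $\Sigma(z)$ sum those between two consecutive cuts. These series are analytic for $|z|\le e^{(q+1/10)\ell}$ and obey the bounds of Lemma 2, in the cases covered there. In particular they differ by $O(\delta)$ from their values at $\lambda=0$.

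For $\gamma$, the sum of all blocks that begin and end with a cut has the symbol

$$A(z)=\sum_{n\ge1}z^nA_n=\frac{zQ}{1-zQ\Sigma(z)}.\tag{B3}$$

The corresponding sum for $\mathcal C^0$ is $\mathcal R^0=\sum_nz^nA_n\otimes A_n$, because its two factors are independent. Let $\mathcal R$ be the sum for $\mathcal C$, and let $d$ be the difference of the kernels $\Sigma$ for $\mathcal C$ and $\mathcal C^0$. Comparing the two geometric series gives

$$\mathcal R=\mathcal R^0+\mathcal R^0d\,\mathcal R.\tag{B4}$$

The kernel $d$ vanishes at $\lambda=0$. The last statement of Lemma 2 then yields

$$d=\lambda\dot d+O(\lambda\delta),\qquad \dot d=\partial_\lambda d|_{\lambda=0}=O(1),\tag{B5}$$

in total variation with weight $e^{\varepsilon D}$. Apart from the uncut terms, $\gamma(r)$ and $C(r)$ are the coefficients of $z^{n-1}$ in $\mathsf uA\mathsf v$ and $\mathsf u\mathcal R\mathsf v$.

## Appendix C: Long-distance asymptotics

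### 1. One strand

At $\lambda=0$, $A_n$ is the excursion kernel across a strip of width $n\ell-1$, so $A_n=E/2\sinh[(n\ell-1)E]$. The poles of $A(z)$ are simple and lie at $z=e^{(2j+1)\ell E}$, $j\ge0$. Hence $1-zQ\Sigma$ has at most one zero in $|z|\le e^{1.1\ell}$, at $z=e^{\ell E}$.

If $|p|$ is large, or if $\varpi\ne0$ and $b$ is small, Eq. (B1) gives $|zQ\Sigma|\le1/2$ in that disc. The remaining $k$ form a compact set on which the free symbols do not depend on $b$. Moreover, $\Sigma$ is analytic for $|\operatorname{Im}p|<\varepsilon$ and changes by $O(\delta)$ with $\lambda$. Rouché's theorem gives the following two estimates.

For $\varpi=0$ and complex $|p|\le3p_0$, with $p_0$ a small constant,

$$A_n=Z(p)e^{-n\ell E_*(p)}+O(e^{-1.1n\ell}).\tag{C1}$$

Here $Z$ and $E_*$ are analytic and within $O(\delta)$ of their free values. By reflection symmetry, $E_*$ is even and is real for real $p$.

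For any fixed $p_*>0$ and small $\delta$, if $k$ is real with $\varpi\neq0$ or $|p|\ge p_*$, then

$$|A_n|\le K|Q|e^{-(1+c)n\ell}.\tag{C2}$$

Put $e_0=E_*(0)$ and $\kappa_*=\kappa e_0$. Since $E_*''=1+O(\delta+p^2)$, these estimates imply $|A_n|\le K|Q|e^{-e_0n\ell}$ for all real $k$. Also $\sum_\varpi\int|Q|\,dp\le K$.

Taking the residue of $\mathsf uA\mathsf v$ and applying Laplace's method in $p$ gives

$$\gamma(r)=e^{-e_0r}r^{-1/2}\big[a_*+O(\delta+r^{-1/2})\big],$$

where $a_*$ is the value at $\lambda=0$. There $\gamma=K_0(r)/\pi$ up to exponentially smaller terms, so $a_*=(2\pi)^{-1/2}$. This proves (10).

### 2. Two strands

Describe a pair of points on a line by their mean ordinate, the time of the first point, and their difference $\eta\in\mathbb R\times\mathbb T$. Let $(P,\Omega)$ be conjugate to the first two variables. Then

$$\mathcal R^0(\eta,\eta')=\sum_\varpi\int\frac{dp}{2\pi}\,e^{ik\cdot(\eta'-\eta)}\sum_nz^nA_n(\tfrac P2+p,\Omega+\varpi)\,A_n(\tfrac P2-p,\varpi).$$

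For $\mathcal R^0$ and $\mathcal R$ we use the supremum norm with weight $e^{-\varepsilon(|\eta|+|\eta'|)/3}$, where $|\eta|$ is the spatial separation. For $d$, $\mathsf u$ and $\mathsf v$ we use total variation with the reciprocal weight. Products are bounded in these norms, and the last three kernels have bounded $P$-derivatives.

Fix a small $P_0$. If $\Omega\neq0$ or $|P|\ge P_0$, one of the two factors obeys (C2). Then $\mathcal R^0$ is analytic for $|z|\le e^{(2+c)\ell}$, with a bound summable in $(P,\Omega)$. By (B4) and (B5), so is $\mathcal R$. These momenta contribute $O(e^{-(2+c)r})$.

Now let $\Omega=0$ and $|P|\le P_0$. Only the pole terms of (C1), with $|p|\le p_0$, can be singular in such a disc. Set

$$\mathcal E(p)=E_*(\tfrac P2+p)+E_*(\tfrac P2-p),\qquad z=e^{\ell[\mathcal E(0)-s^2]},$$

where $s$ no longer denotes a duration. The half-plane $\operatorname{Re}s>0$ corresponds locally to the $z$-plane slit along $z\ge e^{\ell\mathcal E(0)}$.

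In the analytic variable $y=\sqrt{\mathcal E(p)-\mathcal E(0)}$, the sum over $n$ is $1/\ell(y^2+s^2)$ plus a regular term. For analytic $f$, moving the contour past $y=is$ shows that $\int f(y)\,dy/(y^2+s^2)$ equals $\pi f(is)/s$ plus a function analytic at $s=0$. Therefore

$$\mathcal R^0=\frac{a}{s}+\mathcal R_1(s),\qquad |s|\le s_0.\tag{C3}$$

The number $a$ is independent of $\eta$ and $\eta'$. The kernel $\mathcal R_1$ is analytic, and is bounded in our norm because the contour is moved by much less than $\varepsilon$.

Choose $c\ll s_0^2$, and then $P_0$ so small that $\mathcal E(0)<2+c/2$. In the part of the disc $|z|\le e^{(2+c)\ell}$ not covered by (C3), $ze^{-\ell\mathcal E(p)}$ stays away from one. There $\mathcal R^0$ and $\mathcal R$ are bounded.

The singular term in (C3) has rank one, so (B4) can be solved:

$$\mathsf u\mathcal R\mathsf v=H(s)+\frac{J(s)}{s+\Gamma(s)},\qquad \Gamma=-a\,\langle1,d(1-\mathcal R_1d)^{-1}1\rangle,\tag{C4}$$

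$$J=a\,\langle\mathsf u,(1-\mathcal R_1d)^{-1}1\rangle\,\langle1,(1-d\,\mathcal R_1)^{-1}\mathsf v\rangle,\qquad H=\mathsf u(1-\mathcal R_1d)^{-1}\mathcal R_1\mathsf v.$$

All three functions are bounded and analytic in $s$. We have $J=J_*+O(\delta+|s|+|P|)$, where $J_*$ is the value at $\lambda=s=P=0$. By (B5),

$$\Gamma=\lambda\big[\dot\Gamma+O(\delta+|s|+|P|)\big],\tag{C5}$$

where $\dot\Gamma=-a\langle1,\dot d\,1\rangle$ is evaluated at the same point.

### 3. The effective repulsion

We find $\dot\Gamma$ by computing $\partial_\lambda(C-\gamma^2)$ at $\lambda=0$ in two ways, for fixed $b$ and $r\to\infty$.

In the generating function of this derivative, the only term of order $s^{-2}$ is $\mathsf u\mathcal R^0\dot d\,\mathcal R^0\mathsf v\simeq-J_*\dot\Gamma/s^2$. The free correlation comes from $J_*/s$, so $J_*\ne0$. On extracting coefficients, $1/s$ and $1/s^2$ give $(\pi r)^{-1/2}$ and $1$, up to a common factor. Hence

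$$\partial_\lambda(C-\gamma^2)\sim-\dot\Gamma\sqrt{\pi r}\,\gamma^2.$$

On the other hand, $\partial_\lambda\Phi(\alpha;\alpha')=-u(\alpha,\alpha')$ at $\lambda=0$. Write $G(x,y)$ for the mass of $G_{xy}$, and $w_\kappa=\kappa^{-2}w(\cdot/\kappa)$. The same derivative is minus the average, over the common time of $x$ and $x'$, of

$$\iint w_\kappa(\mathbf x-\mathbf x')\big[G(0,x)G(x,r)G(r,x')G(x',0)+G(0,x)G(x,0)G(r,x')G(x',r)\big].$$

At large separation $R'$ we have $G\sim e^{-R'}/\sqrt{2\pi R'}$, uniformly in time. Bounded neighborhoods of the two ends contribute only $O(\gamma^2)$. Elsewhere the transverse integral is asymptotically Gaussian, and gives

$$\frac{e^{-2r}}{4\pi^2}\sqrt{\frac\pi r}\int_0^r\frac{dx_1}{\sqrt{x_1(r-x_1)}}\sim\frac12\sqrt{\pi r}\,\gamma^2.$$

This is multiplied by $1$ for the first term and by $\int w\,e^{2\kappa x_1}$ for the second. Since $w$ is radial,

$$\dot\Gamma=\tfrac12\Big(1+\int w\,e^{2\kappa x_1}\Big)=1+O(b).\tag{C6}$$

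### 4. The crossover function

Decrease $s_0$ and $P_0$ if necessary, and take $\delta$ and $b$ small. Then (C5) and (C6) give $|\Gamma-\lambda|\le\lambda/4$. For $\operatorname{Re}s\ge0$ we have $|s+\lambda|\ge(|s|^2+\lambda^2)^{1/2}$, so (C4) has no pole there. In physical terms, the two strands form no bound state.

Deform the coefficient integral onto the circle $|z|=e^{(2+c)\ell}$ and the two banks $s=\pm iy$ of the slit. The circle contributes $O(e^{-(2+c)r})$. On the banks,

$$\pm iy+\Gamma(\pm iy)=(\lambda\pm iy)\,[1+O(\delta+b+y+|P|)].$$

The discontinuity of $J/(s+\Gamma)$ has the numerator

$$iy\,[J(iy)+J(-iy)]+\big[J(-iy)\Gamma(iy)-J(iy)\Gamma(-iy)\big].$$

The second bracket is odd in $y$ and is thus $O(\lambda y)$. The discontinuity of $H$ is $O(y)$. Together they give the discontinuity

$$\frac{2iy}{\lambda^2+y^2}\,\big[J_*+O(\delta+b+y+|P|)\big].$$

Up to exponentially smaller terms, we conclude that

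$$C(r)=\int_{-P_0}^{P_0}\!dP\,e^{-2rE_*(P/2)}\int_0^{y_1}\!dy\,\frac{y^2e^{-ry^2}}{\lambda^2+y^2}\,\big[J'+O(\delta+b+y+|P|)\big].$$

Here $y_1$ is bounded below by a positive constant. The number $J'$ is independent of $\lambda$ and depends on $r$ only through its position within the column.

By (9), the integral over $y$ without the bracket is $\frac12\sqrt{\pi/r}\,\mathcal F(\lambda\sqrt r)$, up to an exponentially small tail. An extra factor $y$ costs $O(r^{-1/2})$ uniformly in $\lambda$, because $y^2/(\lambda^2+y^2)$ is increasing and grows at most quadratically under dilation. Since $\mathcal F(\lambda\sqrt r)\ge c/r$ for $r\ge1$, all the exponentially smaller terms are negligible, also in the relative sense.

Finally, $2E_*(P/2)=2e_0+\frac14P^2[1+O(\delta+P^2)]$. Laplace's method in $P$ gives

$$C(r)=\frac{e^{-2e_0r}}{r}\,\mathcal F(\lambda\sqrt r)\,\big[\pi J'+O(\delta+b+r^{-1/2})\big].$$

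At $\lambda=0$ we have $C=\gamma^2$, which fixes $\pi J'=1/2\pi$. In the original units $\lambda\sqrt r$ becomes $g\sqrt{r/\kappa^3}$. Combining this with (10) proves (11). ∎

## References

1. M. I. Morales-Amador, V. Romero-Rochín and R. Paredes, arXiv:2308.02744 (2023).
2. A. Camacho-Guardian, L. Kleebank, F. Vewinger, M. Weitz, J. Schmitt, R. Paredes and V. Romero-Rochín, arXiv:2606.11338 (2026).
3. L. Kleebank et al., arXiv:2511.14754 (2025).
4. Z. Hadzibabic, P. Krüger, M. Cheneau, B. Battelier and J. Dalibard, Nature **441**, 1118 (2006).
5. J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).
6. D. Ueltschi, Moscow Math. J. **4**, 511 (2004); S. Poghosyan and D. Ueltschi, J. Math. Phys. **50**, 053509 (2009).
7. R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).
8. S. Ott and Y. Velenik, arXiv:1804.08323 (2018) and arXiv:1905.06207 (2019).
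9. T. Spencer, Commun. Math. Phys. **44**, 143 (1975).
10. T. Spencer and F. Zirilli, Commun. Math. Phys. **49**, 1 (1976).
11. J. Dimock and J.-P. Eckmann, Ann. Phys. **103**, 289 (1977).
12. M. Holzmann, M. Chevallier and W. Krauth, EPL **82**, 30001 (2008).
13. D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987).
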